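\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\mmul}{{\widehat{\mul}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\std}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\geq}{\geqslant}
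\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE Optimal coupling of quantum random walks\\[0.25ex]
to Brownian motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Koml\'os--Major--Tusn\'ady problem is solved, in mean square, for
quantum random walks with finite-dimensional particles. The least error
with which $n$ steps of such a walk can be coupled to quantum Brownian
motion has exact order $n^{1/6}$ if the particle state is mixed and its
non-zero eigenvalues are distinct, and exact order $n^{1/4}$ if one of
them is repeated; it is zero for a pure state. Thus the classical
logarithmic rate is unattainable for every mixed state. Both halves of
the almost-uniform law of the iterated logarithm are also proved for
faithful states. The constant is given by the Kubo--Mori variance, in
place of the ordinary one.
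\end{abstract}

\noindent
{\footnotesize\textit{Key words:} quantum random walk; toy Fock space;
Donsker's invariance principle; strong approximation; quantum Brownian
motion; quantum channel; law of the iterated logarithm.}

\vspace{1ex}\noindent
{\footnotesize\textit{MSC 2020:} 81S25 (primary); 46L53, 60F15, 60F17,
81P47 (secondary).}

\section{Introduction}

Let $(S_k)_{k\geq0}$ be a random walk with bounded, centred steps.
Donsker's invariance principle amounts to the existence of couplings
with a Brownian motion $B$ in which $\max_{k\leq n}|S_k-B_k|=o(\sqrt n)$
in probability. Koml\'os, Major and Tusn\'ady \cite{KMT} found the
definitive form of this result: the error can be made $O(\log n)$,
almost surely and in mean square. The same is true for vector-valued
steps \cite{Zai}.

A quantum random walk is driven by a stream of independent particles,
each in the state with density matrix $\rho$. Every centred observable
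$x$ of one particle gives a process of partial sums $S_k(x)$, and these
processes need not commute. Their scaling limit is a quantum Brownian
motion \cite{CGH,GvW}. Belton \cite{Bel}, strengthening work of Attal
and Pautrat \cite{AtP}, obtained a Donsker-type theorem for the flows
which such particles drive, by embedding toy Fock space in Boson Fock
space. His particles are in a pure state. Mixed states have been
handled by applying the same embedding to a purification
\cite{AtJ,BelT,BGLZ}, but the embedding then acts on the purifying
systems as well as on the particles, and is no longer a coupling.

The problem of Koml\'os, Major and Tusn\'ady is considered below for
these walks. A coupling is a quantum channel which acts on the particles
alone and whose output is exactly a quantum Brownian motion. Its error
is measured by the quadratic cost used in quantum optimal transport
\cite{Duv} and in measurement theory \cite{Oza}; the definitions are in
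Section~\ref{sec:def}. If $\eps_n(\rho)$ is the least root-mean-square
error which can be achieved simultaneously for all times $k\leq n$ and
all observables of norm one, then the main result,
Theorem~\ref{thm:main}, is that
\[
\eps_n(\rho)\asymp\begin{cases}
0&\text{if $\rho$ is pure},\\
n^{1/6}&\text{if $\rho$ is mixed, with distinct non-zero eigenvalues},\\
n^{1/4}&\text{if $\rho$ has a repeated non-zero eigenvalue}.
\end{cases}
\]
The first line is Belton's embedding. The second is an effect of the
whole path and of non-commutativity together: any single observable can
be coupled with error $O(\log n)$, by the classical theorem, and all
observables at a single time can be coupled with error $O(1)$. The
nearest earlier results known to us concern a single time. They are the
channels of quantum local asymptotic normality \cite{GJK,KaG} and the
rates in the bosonic central-limit theorem \cite{BDLR,BGM}.

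The exponent $1/6$ has the following explanation. Counting the particles
in an eigenstate of $\rho$ with accuracy $\eps$ blurs their phase by
$1/\eps$. This changes an off-diagonal sum by more than $\eps$ if it has
more than $\eps^4$ terms, so sums over blocks of length $\eps^4$ must be
transferred to the Brownian motion before the count is made. Each
transfer alters the count by about one, and $n/\eps^4$ such alterations
can be tolerated only if $n/\eps^4\leq\eps^2$.

The transfer is carried out in Section~\ref{sec:exch}; the idea of
moving a collective spin into a bosonic mode is familiar, and is used
for instance in \cite{GJK}. Section~\ref{sec:meas} contains the main
construction. It is a measurement with exactly Gaussian outcome, which
returns the particles exactly to their product state and yet barely
disturbs them. It rests on the principle, made systematic by Aaronson
and Rothblum \cite{AaR}, that a procedure which is insensitive to each
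particle can be performed gently. In Section~\ref{sec:rate} these two
operations are interleaved, from coarse scales to fine as in \cite{KMT}
but at different speeds, and the matching lower bounds are deduced from
uncertainty relations. For faithful states the resulting couplings agree
asymptotically with the embedding of toy Fock space
(Proposition~\ref{prp:flow}), so they realise the known convergence
theorems for flows as well.

Section~\ref{sec:lil} concerns the other classical refinement of the
central-limit theorem, the law of the iterated logarithm. Almost-uniform
upper bounds in tracial probability spaces are due to Konwerska
\cite{Kon}, Zeng \cite{Zen} and Panja, Ricard and Saha \cite{PRS}; in
that generality there is no lower bound. For quantum random walks in any
faithful state, Theorem~\ref{thm:lil} gives the exact limit superior.
Although $S_n(x)$ is distributed as a classical walk with variance
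$\tr(\rho x^2)$, the square of the constant is
$\int_0^1\tr(\rho^t x\rho^{1-t}x)\std t$, which is strictly smaller
unless $x$ commutes with $\rho$.

\subsection{Conventions and notation}
Inner products are linear on the right. The letter $C$, and the
constants implicit in $O$ and $\asymp$, depend only on $\rho$ unless
other quantities have been fixed. An \emph{$L$-block} is a set of the
form $\{jL+1,\ldots,(j+1)L\}$. Vectors $f\in\R^n$ have the Euclidean
norm and are identified with step functions on $[0,n]$. If $\mu$ is a
normal state on a von~Neumann algebra then $L^2(\mu)$ is its GNS space,
$\|b\|_2:=\mu(b^*b)^{1/2}$, and a square-integrable operator is
identified with the vector which it determines. Tensor products carry
the product state.

\section{Walks, Brownian motion and couplings}\label{sec:def}

\begin{notation}
Let $\rho$ be a density matrix on $\C^d$, with orthonormal eigenvectors
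$e_1,\ldots,e_d$, eigenvalues $p_1\geq\cdots\geq p_d$ and rank $r$. It
is \emph{pure} if $r=1$, \emph{simple} if $r\geq2$ and
$p_1>\cdots>p_r$, and \emph{degenerate} otherwise. Let
$\varphi:=\tr(\rho\,\cdot)$; an element $x\in M_d$ is \emph{centred} if
$\varphi(x)=0$. The algebra $\A_n:=M_d^{\otimes n}$ has the state
$\varphi_n$ with density $\rho_n:=\rho^{\otimes n}$. If $x_{(l)}$ is the
copy of $x$ at site $l$ then
\[
S(f,x):=\sum_{l=1}^n f(l)x_{(l)}\qquad\text{and}\qquad
S_k(x):=x_{(1)}+\cdots+x_{(k)}.
\]
\end{notation}

\begin{defn}
Let $\mmul:=M_d\,\rho^{1/2}$, with the Hilbert--Schmidt inner product,
let $\omega:=\rho^{1/2}$ and let $\mul:=\mmul\ominus\C\omega$. Thus
$L^2(\varphi_n)$ is the toy Fock space $\mmul^{\otimes n}$. On Boson
Fock space over $L^2([0,n];\mul)$, with vacuum $\Omega$, put
\[
B(f,x):=a^\dagger(f\otimes x\omega)+a(f\otimes x^*\omega)
\qquad\text{and}\qquad B_t(x):=B(1_{[0,t]},x)
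\]
for real $f$ and centred $x$. This is \emph{quantum Brownian motion}.
The unitaries $\e^{\I B(f,x)}$, with $x$ self adjoint, generate a
von~Neumann algebra $\N_n$, for which $\Omega$ is cyclic. In the vacuum
state the family $B$ is Gaussian, with
\begin{equation}\label{eqn:cov}
\langle\Omega,B(f,x)B(g,y)\Omega\rangle=\langle f,g\rangle\varphi(xy).
\end{equation}
\end{defn}

\begin{notation}
Let $e_{ij}$ be the matrix units. The following centred contractions are
called \emph{basic}:
\begin{enumerate}
\item[(i)] the \emph{oscillatory} elements $e_{ij}$ and $e_{ji}$, where
$p_i>p_j$;
\item[(ii)] the \emph{classical} elements $e_{ii}-p_iI$, where
$i\leq r$, together with $x^{ij}:=e_{ij}+e_{ji}$ and
$y^{ij}:=\I(e_{ji}-e_{ij})$, where $i<j\leq r$ and $p_i=p_j$.
\end{enumerate}
Every centred element is a linear combination of these and of the
$e_{ij}$ with $i,j>r$. The latter give zero vectors and are ignored.

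Recall that a Gaussian family is determined by its covariance, and that
uncorrelated subfamilies are tensor independent. If $p_i>p_j$ and
$\|f\|=1$ then $B(f,e_{ij})=(p_i-p_j)^{1/2}a$, where $a$ is the
annihilation operator of an oscillator with density matrix proportional
to $(p_j/p_i)^{a^*a}$. If the centred self-adjoint element $z$ commutes
with $\rho$ then $B(f,z)$ is a real Gaussian variable affiliated with
the centre of $\N_n$.
\end{notation}

\begin{defn}
Let $\mu$ and $\nu$ be normal states on von~Neumann algebras $\M$ and
$\N$. A \emph{channel from $\M$ to $\N$} is a normal, unital, completely
positive map $E:\N\to\M$ such that $\mu\circ E=\nu$. It induces a
contraction $\widehat E:L^2(\nu)\to L^2(\mu)$, and
\[
\D_E(\xi,\eta)^2:=\|\xi\|^2+\|\eta\|^2
-2\operatorname{Re}\langle\xi,\widehat E\eta\rangle
\qquad\bigl(\xi\in L^2(\mu),\ \eta\in L^2(\nu)\bigr).
\]
A \emph{coupling} is a channel from $\A_n$ to $\N_n$. Its \emph{error}
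is
\[
\max\bigl\{\D_E\bigl(S_k(x),B_k(x)\bigr):
1\leq k\leq n,\ \varphi(x)=0,\ \|x\|\leq1\bigr\},
\]
and $\eps_n(\rho)$ is the infimum of the errors of all couplings.
\end{defn}

\begin{rem}
For commutative algebras a channel is a joint distribution with given
marginals, and $\D_E(\xi,\eta)^2=\Ex|\xi-\eta|^2$. In general $\D_E$ is
the transport cost of Duvenhage \cite{Duv} (see also \cite{DPT}) and the
root-mean-square error of Ozawa \cite{Oza}. If the walk and the Brownian
motion lie in one quantum probability space, with a state-preserving
conditional expectation onto the walk, then this expectation restricts
to a coupling and $\D_E$ is the $L^2$ distance. The lower bounds below
therefore apply to that situation too.
\end{rem}

\begin{lem}\label{lem:rules}
Let $E$, $F$ and $E_i$ be channels.
\begin{enumerate}
\item[(i)] $\D_E$ is a seminorm on $L^2(\mu)\oplus L^2(\nu)$, and
$\|\xi-\widehat E\eta\|\leq\D_E(\xi,\eta)$.
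\item[(ii)] $\D_{E\circ F}(\xi,\zeta)\leq\D_E(\xi,\eta)+\D_F(\eta,\zeta)$.
\item[(iii)] If $E=\bigotimes_iE_i$, and $\xi_i$ and $\eta_i$ have mean
zero and belong to the $i$th factors, then
$\D_E(\sum_i\xi_i,\sum_i\eta_i)^2=\sum_i\D_{E_i}(\xi_i,\eta_i)^2$.
\end{enumerate}
\end{lem}
\begin{proof}{[\textit{Cf.}~\cite{Duv}.]}
The identity $\D_E(\xi,\eta)^2=\|\xi-\widehat E\eta\|^2+
\|(I-\widehat E^*\widehat E)^{1/2}\eta\|^2$ gives (i). The three
quantities in (ii) are the distances between the vectors
\[
\bigl(\widehat E^*\xi,(I-\widehat E\widehat E^*)^{1/2}\xi,0\bigr),\quad
(\eta,0,0)\quad\text{and}\quad
\bigl(\widehat F\zeta,0,(I-\widehat F^*\widehat F)^{1/2}\zeta\bigr).
\]
In (iii) all the cross terms vanish.
\end{proof}

\section{Exchange with oscillators}\label{sec:exch}

\begin{prop}\label{prp:exch}
Let $p_i>p_j$, let $v:=e_{ij}$ and suppose $L$ divides $n$. Let
$\mathcal O$ be the algebra of the oscillators $B(1_K,v)$, where $K$
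runs over the $L$-blocks. There is a channel $E$ from $\A_n$ to
$\A_n\otimes\mathcal O$ such that, for basic $x$,
\begin{enumerate}
\item[(a)] $\D_E\bigl(S(f,x),B(f,x)\bigr)^2\leq C\|f\|^2/L$ if
$x\in\{v,v^*\}$ and $f$ is constant on each $L$-block;
\item[(b)] $\D_E\bigl(S(f,x),S(f,x)\bigr)^2\leq C\|f\|^2/L$ if
$x\notin\{v,v^*\}$, or if $f$ has sum zero on each $L$-block.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:rules}(iii) it may be assumed that $n=L$. Put
$c:=(L(p_i-p_j))^{1/2}$, so that $B_L(v)=ca$, and let
\[
J:=c^{-1}S_L(v)\qquad\text{and}\qquad H:=Ja^*-J^*a.
\]
The operator $H$ is skew symmetric and preserves each of the
finite-dimensional eigenspaces of $a^*a+S_L(e_{jj})$; the calculations
below take place on their linear span. If $q:=p_j/p_i$ then
$J\rho_L=q\rho_LJ$ and $q^{a^*a}a^*=qa^*q^{a^*a}$, so $H$ commutes with
$\rho_L\otimes q^{a^*a}$. Hence
$\alpha_t:=\e^{-tH}(\cdot)\e^{tH}$ preserves the product state. Let $E$
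be $\alpha_{\pi/2}$ followed by the expectation over the oscillator, so
that $\D_E(w,b)=\|w-\alpha_{\pi/2}(b)\|_2$.

Now $[J,J^*]=I+Z$, where $Z\in\A_L$ is a constant multiple of an average
of $L$ independent centred terms. As $[a,H]=J$ and $[J,H]=-(I+Z)a$,
\[
\frac{\mathrm d}{\mathrm dt}\alpha_t(a\sin t+J\cos t)
=-\alpha_t(Za)\cos t.
\]
Thus $\|\alpha_{\pi/2}(a)-J\|_2\leq\|Za\|_2\leq CL^{-1/2}$, and likewise
for the adjoints. Multiplying by $c$ gives (a). For (b), note that
\[
[S(f,x),H]=c^{-1}\bigl(S(f,[x,v])a^*-S(f,[x,v^*])a\bigr).
\]
If $x\notin\{v,v^*\}$ then $\varphi([x,v])=\varphi([x,v^*])=0$. Under
either hypothesis, then, the two sums have mean zero, and so have $L^2$
norm at most $C\|f\|$. Integrating over $t\in[0,\pi/2]$ completes the
proof.
\end{proof}

\section{Measurement and repair}\label{sec:meas}

Suppose that $r\geq2$. In this section $e_1,\ldots,e_d$ may be any
orthonormal basis with $\rho e_i=p_ie_i$. The word \emph{diagonal}
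refers to this basis, and \emph{off diagonal} means having zero
diagonal.

\begin{notation}
Let $p:=(p_1,\ldots,p_r)$ and $\V:=\{y\in\R^r:\sum_iy_i=0\}$. For $t>0$
let $\gamma_t$ be the centred Gaussian law on $\V$ with covariance
$t(\operatorname{diag}p-pp^{\mathsf T})$. The \emph{type} of a word in
the letters $1,\ldots,r$ is the vector which counts the occurrences of
each letter. A \emph{unit shift} is a difference $u=\delta_i-\delta_j$
of standard basis vectors of $\R^r$. Translation by a unit shift moves
$\gamma_t$ by at most $Ct^{-1/2}$ in total variation.
\end{notation}

The following lemma is proved in Appendix~\ref{apx}.

\begin{lem}\label{lem:round}
For all $L\geq1$ there is a Borel map $\tau$ from $\V$ to the types of
words of length $L$ such that, if $G$ has law $\gamma_L$, then
\begin{enumerate}
\item[(i)] $\tau(G)$ is multinomial, with parameters $L$ and $p$;
\item[(ii)] $\Ex|\tau(G)-Lp-G|^2\leq C$;
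\item[(iii)] $\Pr\bigl(\tau(G+u)\neq\tau(G)+u\bigr)\leq CL^{-1/2}$ for
every unit shift $u$.
\end{enumerate}
\end{lem}

\begin{defn}
An \emph{edit} $\chi$ consists of a subset of $\{1,\ldots,N\}$ and, for
each site in this subset, an old letter and a new letter. It
\emph{applies} to a word $X\in\{1,\ldots,d\}^N$ which carries the old
letters, and $\chi X$ is then the word with the new letters in their
place. A \emph{procedure} assigns to each word $X$ a probability density
$k_X(y,\chi)$ for an outcome $y\in\V$ and an edit $\chi$ which applies
to $X$. Let $Y$ denote the outcome and $X'$ the edited word. The
procedure is \emph{exact} if $(X',Y)$ has law
$p^{\otimes N}\otimes\gamma_N$ when $X$ has law $p^{\otimes N}$;
expectations below refer to this law of $X$. The \emph{affinity} of two
words is
\[
A(X,\wt X):=\sum_\chi\int_\V
\bigl(k_X(y,\chi)k_{\wt X}(y,\chi)\bigr)^{1/2}\std y.
\]
\end{defn}

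\begin{lem}\label{lem:lift}
An exact procedure gives a channel $E$ from $\A_N$ to
$\A_N\otimes L^\infty(\gamma_N)$ with the following properties. If $w$
and $F$ are diagonal, and are regarded as functions of words, then
\begin{equation}\label{eqn:diag}
\D_E(w,F)^2=\Ex|w(X)-F(X',Y)|^2.
\end{equation}
If $i\neq j$, and $X^{l,i}$ is $X$ with its $l$th letter changed to $i$,
then
\begin{equation}\label{eqn:off}
\D_E\bigl(S(f,e_{ij}),S(f,e_{ij})\bigr)^2
=2\sum_lf(l)^2\,\Ex\bigl[1_{X_l=j}\bigl(1-A(X,X^{l,i})\bigr)\bigr].
\end{equation}
\end{lem}
\begin{proof}
Words label an orthonormal basis of $(\C^d)^{\otimes N}$. Let
\[
M_{y,\chi}:=\sum_Xk_X(y,\chi)^{1/2}|\chi X\rangle\langle X|
\quad\text{and}\quad
E(F):=\sum_\chi\int_\V M_{y,\chi}^*F(y)M_{y,\chi}\std y.
\]
Each edit is injective on the words to which it applies. Hence, for
diagonal $F$, the matrix $E(F)$ is diagonal with entries
$\Ex[F(X',Y)\mid X]$, and in particular $E$ is unital. As $\rho_N$ is
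diagonal, $\varphi_N(E(F))=\Ex\langle X',F(Y)X'\rangle$ for every $F$.
By exactness $E$ is a channel, and (\ref{eqn:diag}) follows.

Suppose that $\chi$ applies to both $X$ and $\wt X$. These words agree
on the edited sites, both before and after editing, so
$\langle\chi\wt X,(e_{ij})_{(l)}\chi X\rangle
=\langle\wt X,(e_{ij})_{(l)}X\rangle$. Therefore
\[
E\bigl((e_{ij})_{(l)}\bigr)
=\sum_{X:X_l=j}A(X,X^{l,i})\,|X^{l,i}\rangle\langle X|.
\]
In $L^2(\varphi_N)$ this is orthogonal to $(e_{ij})_{(l')}$ for
$l'\neq l$, and its inner product with $(e_{ij})_{(l)}$ is
$\Ex[1_{X_l=j}A(X,X^{l,i})]$. This gives (\ref{eqn:off}).
\end{proof}

\begin{prop}\label{prp:meas}
Suppose $L$ divides $N$ and $N$ divides $n$. Let $\mathcal G$ be the
commutative algebra generated by the variables $B(1_I,z)$, where $I$ is
an $N$-block and $z$ is centred and diagonal. There is a channel $E$
from $\A_n$ to $\A_n\otimes\mathcal G$ such that, for all centred
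diagonal contractions $z$ and off-diagonal contractions $x$,
\begin{enumerate}
\item[(a)] $\D_E\bigl(S(1_I,z),B(1_I,z)\bigr)^2\leq C(N/L+\sqrt L)$ for
each $N$-block $I$;
\item[(b)] $\D_E\bigl(S(f,z),S(f,z)\bigr)^2\leq C(N/L+\sqrt L)$ if
$|f|\leq1$ and $f$ is supported in one $N$-block, has sum zero and is
constant on each $L$-block with at most one exception;
\item[(c)] $\D_E\bigl(S(f,x),S(f,x)\bigr)^2\leq C\|f\|^2/\sqrt L$ for
all $f$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:rules}(iii) it may be assumed that $n=N$. Then
$\mathcal G=L^\infty(\gamma_N)$, with $B_N(z)$ the function
$y\mapsto z\cdot y:=\sum_{i\leq r}z_{ii}y_i$. Let $m:=N/L$, let $\tau$
be as in Lemma~\ref{lem:round} and let $\nu_t$ be $\gamma_L$ conditioned
on $\{\tau=t\}$.

\emph{The procedure.} Letters greater than $r$ are treated as the letter
$1$, except that they are recorded correctly in the edit. Let $T_K$ be
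the type of $X$ on the $L$-block $K$. Independently, draw $G_K$ from
$\nu_{T_K}$ for each $K$, and draw $G^*$ and $G^{**}$ from $\gamma_N$.
With $G:=\sum_KG_K$ and $\theta:=(\sqrt L/N)^{1/2}$, put
\[
Y:=(1-\theta^2)^{1/2}G+\theta G^{**},\quad
G_K':=G_K+\frac{G^*-G}{m}\quad\text{and}\quad T_K':=\tau(G_K').
\]
Each block $K$ is now edited so as to have type $T_K'$. Order its sites
uniformly at random. For each letter $i$ which is in surplus, select the
first $(T_K-T_K')_i$ sites which carry $i$. Fill the selected sites with
a uniformly random arrangement of the missing letters.

\emph{Exactness.} If $X$ has law $p^{\otimes N}$ then the $G_K$ are
independent, with law $\gamma_L$. As $(G_K-G/m)_K$ is independent of
$G$, the $G_K'$ are also independent with law $\gamma_L$, and they are
independent of $Y$, which has law $\gamma_N$. Conditionally on all the
Gaussian variables, the law of $X$ is invariant under permutations
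within blocks, and hence so is the law of $X'$. Thus $X'$ is
conditionally uniform among the words with block types $T_K'$. These
types are independent multinomials, independent of $Y$, so the procedure
is exact. Let $E$ be given by Lemma~\ref{lem:lift}. By symmetry within
blocks, and because $T_K$ and $T_K'$ are both multinomial,
\begin{equation}\label{eqn:edit}
\Pr(\text{site $l$ is selected})\leq CL^{-1}\Ex|T_K-T_K'|\leq CL^{-1/2}.
\end{equation}

\emph{Diagonal observables.} The variables $W_K:=T_K-Lp-G_K$ are
independent and centred, with bounded variance, and so are the variables
$W_K':=T_K'-Lp-G_K'$. Since $\sum_KT_K-Np-G=\sum_KW_K$ and
$\Ex|Y-G|^2\leq C\sqrt L$, (a) follows from (\ref{eqn:diag}).

For (b), let $\zeta_l:=z(X_l')-z(X_l)$ and write $f=\bar f+f^\circ$,
where $\bar f$ is equal on each block $K$ to the average $f_K$ of $f$
there. As $\sum_Kf_K=0$, the common shift $(G^*-G)/m$ cancels and
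\[
\sum_l\bar f(l)\zeta_l=\sum_Kf_K\,z\cdot(W_K'-W_K),
\]
which has mean square at most $Cm$. The function $f^\circ$ has sum zero
and is supported in one $L$-block, on which the $\zeta_l$ are
exchangeable. By (\ref{eqn:edit}), therefore,
\[
\Ex\Bigl|\sum_lf^\circ(l)\zeta_l\Bigr|^2
\leq2\|f^\circ\|^2\max_l\Ex|\zeta_l|^2\leq C\sqrt L.
\]

\emph{Off-diagonal observables.} By (\ref{eqn:off}) and linearity, it
suffices to show that
\begin{equation}\label{eqn:aff}
\Ex\bigl[1_{X_l=j}\bigl(1-A(X,X^{l,i})\bigr)\bigr]\leq CL^{-1/2}
\qquad(j\leq r,\ i\neq j).
\end{equation}
Let $i':=i$ if $i\leq r$ and $i':=1$ otherwise, let
$u:=\delta_{i'}-\delta_j$ and let $K$ be the block which contains $l$.
On the event $\{X_l=j\}$, run the procedure also on $\wt X:=X^{l,i}$,
marking its variables with tildes. Then $\wt T_K=T_K+u$, and the other
block types are unchanged. The two runs can be coupled so that each of
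the following fails with probability at most $CL^{-1/2}$.
\begin{enumerate}
\item[(1)] $\wt G_K=G_K+u$, and the Gaussian variables of the other
blocks agree. Indeed, by Lemma~\ref{lem:round}(iii), the laws of
$(\tau(G_K)+u,G_K+u)$ and $(\tau(G_K),G_K)$ are within $CL^{-1/2}$ in
total variation. Conditioning on the first coordinate shows that the
distance between $\nu_{T_K+u}$ and the translate of $\nu_{T_K}$ by $u$
has integral at most $2CL^{-1/2}$ over $\{X_l=j\}$.
\item[(2)] $\wt G^*=G^*+u$.
\item[(3)] $\tau(G_K'+u)=\tau(G_K')+u$.
\item[(4)] Site $l$ is selected in neither run. This follows from
(\ref{eqn:edit}); for the second run the probability is at most
$p_j/p_{i'}$ times the one estimated there.
\end{enumerate}
If (1)--(3) hold then both runs make the same change of type in every
block. Use the same orderings in both, and the same arrangements when
possible. If (4) also holds then the same sites are selected, and the
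two edits are equal.

Conditionally on everything except $G^{**}$ and $\wt G^{**}$, the laws
of $Y$ and $\wt Y$ are translates of $\gamma_{\sqrt L}$. When (1) holds
their means differ by $(1-\theta^2)^{1/2}u$, so their densities $g$ and
$\wt g$ satisfy $\int(g\wt g)^{1/2}\geq\exp(-C/\sqrt L)$. Now
$k_X(y,\chi)$ is the conditional expectation, given $X$, of $g(y)$ times
the indicator that the edit is $\chi$, and similarly for $k_{\wt X}$.
The Cauchy--Schwarz inequality gives
\[
A(X,\wt X)\geq\Pr\bigl(\text{(1)--(4) hold}\bigm|X\bigr)\exp(-C/\sqrt L),
\]
and (\ref{eqn:aff}) follows.
\end{proof}

\section{The optimal rate}\label{sec:rate}

\begin{thm}\label{thm:main}
If $\rho$ is pure then $\eps_n(\rho)=0$. Otherwise there is a constant
$C$, depending only on $\rho$, such that
\[
C^{-1}n^\beta\leq\eps_n(\rho)\leq Cn^\beta\qquad\forall\,n\geq1,
\]
where $\beta=1/6$ if $\rho$ is simple and $\beta=1/4$ if $\rho$ is
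degenerate.
\end{thm}

\begin{proof}[Proof of the upper bounds]
Let $D$ be the co-isometry from Boson Fock space onto
$\mmul^{\otimes n}$ which keeps, on each unit interval, the vacuum and
the constant one-particle vectors \cite[{\S}3]{Bel}. If $\rho$ is pure
then $\A_n$ is the algebra of all operators on $\mmul^{\otimes n}$, so
$E:=D(\cdot)D^*$ is a coupling. Its error is zero, because
$\widehat E=D$ and $DB_k(x)\Omega=S_k(x)\omega^{\otimes n}$.

Now let $\rho$ be mixed. Put $L_s:=4^s$, and put $N_s:=8^s$ if $\rho$ is
simple and $N_s:=4^s$ if it is degenerate. In both cases
\begin{equation}\label{eqn:scales}
N_s/L_s\leq\sqrt{L_s}=2^s=N_s^{2\beta}.
\end{equation}
Restricting a coupling to a shorter interval and averaging over the
remaining particles does not increase its error. It may therefore be
assumed that $n=N_R$, and it must be shown that
$\eps_n(\rho)\leq C2^{R/2}$.

The particles pass through stages $s=R,R-1,\ldots,0$, in this order.
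Stage $s$ consists of the following steps, with $L=L_s$ and $N=N_s$.
\begin{enumerate}
\item[(1)] Apply Proposition~\ref{prp:exch} for each pair $(i,j)$ with
$p_i>p_j$ in turn.
\item[(2)] Apply Proposition~\ref{prp:meas} with the basis
$e_1,\ldots,e_d$.
\item[(3)] In the degenerate case, for each of the elements $z=x^{ij}$
and $z=y^{ij}$ in turn, apply Proposition~\ref{prp:meas} with $e_i$ and
$e_j$ replaced by the eigenvectors of $z$ in their span. Of the Gaussian
output, keep only the variables $B(1_I,z)$.
\end{enumerate}
Every step leaves the particles in the state $\varphi_n$, independent of
all the output so far, and does not act on earlier output.

For basic $x$, let $\ell_s:=L_s$ if $x$ is oscillatory and
$\ell_s:=N_s$ if $x$ is classical. Let $P_s$ be the orthogonal
projection of $\R^n$ onto the functions which are constant on
$\ell_s$-blocks, so that $P_0=I$, and let $P_{R+1}:=0$. Stage $s$
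produces Gaussian variables $B^s(f,x)$, for $f$ in the range of $P_s$,
which have the covariance (\ref{eqn:cov}), and different stages are
independent. Oscillatory and classical elements are uncorrelated, so
\[
B(f,x):=\sum_{s=0}^RB^s\bigl((P_s-P_{s+1})f,x\bigr)\qquad(f\in\R^n)
\]
also has the covariance (\ref{eqn:cov}). Adjoin an independent Gaussian
family for the functions orthogonal to $\R^n$, and discard everything
else. The result is a coupling.

Fix a basic element $x$ and let $f$ be the indicator function of
$\{1,\ldots,k\}$. Put
\[
g_s:=(I-P_s)f\qquad\text{and}\qquad h_s:=g_{s+1}-g_s=(P_s-P_{s+1})f,
\]
so that $g_{R+1}=f$ and $g_0=0$. For $s\leq R$, both $g_s$ and $h_s$ are
bounded by $1$. The function $g_s$ has sum zero, is supported in one
$\ell_s$-block and is constant on each $L_s$-block with at most one
exception. The function $h_s$ is constant on $\ell_s$-blocks and is
supported in at most eight $N_s$-blocks. We claim that the channel $E_s$
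of stage $s$ satisfies
\begin{equation}\label{eqn:stage}
\D_{E_s}\bigl(S(g_{s+1},x),B^s(h_s,x)+S(g_s,x)\bigr)^2\leq C2^s.
\end{equation}

The number of steps in a stage is bounded, so by Lemma~\ref{lem:rules}
they may be considered one at a time. The sum $S(g_s,x)$ must be carried
through every step. The sum $S(h_s,x)$ must be carried as far as the
step which produces $B^s(\cdot,x)$, and converted there. In view of
(\ref{eqn:scales}), the following observations prove the claim.
\begin{itemize}
\item At each step in (1) the squared errors are at most $CN_s/L_s$, by
Proposition~\ref{prp:exch}. Note that $g_s$ has sum zero on each
$L_s$-block when $x$ is oscillatory.
\item If $x$ is oscillatory then only $S(g_s,x)$ is left after (1). As
$x$ is off diagonal in every eigenbasis of $\rho$ and
$\|g_s\|^2\leq L_s$, Proposition~\ref{prp:meas}(c) applies to each
remaining step.
\item If $x$ is classical and $\rho$ is simple then only (2) remains.
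Proposition~\ref{prp:meas}(a) deals with $h_s$ and
Proposition~\ref{prp:meas}(b) with $g_s$.
\item If $x$ is classical and $\rho$ is degenerate then $N_s=L_s$. For
$g_s$, split $x$ at each step into its diagonal and off-diagonal parts,
and use (b) and (c). For $h_s$, note that $x$ is off diagonal in every
basis used before its own; use (c) until then, and (a) for the
conversion.
\end{itemize}
By (\ref{eqn:stage}) and Lemma~\ref{lem:rules}, the coupling $E$
satisfies
\[
\D_E\bigl(S_k(x),B_k(x)\bigr)\leq C\sum_{s=0}^R2^{s/2}\leq C2^{R/2}.
\]
This extends by linearity to all centred contractions $x$.
\end{proof}

\begin{notation}\label{not:bimod}
Let $E$ be a coupling, with normal Stinespring form $E=V^*\pi(\cdot)V$.
Let $\mathsf H$ be the space of Hilbert--Schmidt operators from
$(\C^d)^{\otimes n}$ to the space of $\pi$. Then $\N_n$ acts on the left
of $\mathsf H$ (the symbol $\pi$ is omitted), $\A_n$ acts on the right,
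and these actions commute. The vector $\Xi:=V\rho_n^{1/2}$ induces the
vacuum state on $\N_n$, and $\|\Xi w\|^2=\varphi_n(ww^*)$. Expanding the
square shows that, for square-integrable $b$ and $\kappa>0$,
\begin{equation}\label{eqn:bimod}
\D_E(w,b)=\|Vw\rho_n^{1/2}-b\,\Xi\|=\|\kappa\,\Xi w-b\,\Xi\|
\quad\text{if}\quad w\rho_n^{1/2}=\kappa\rho_n^{1/2}w.
\end{equation}
For centred self-adjoint $z$ which commutes with $\rho$, define the
self-adjoint operator
\[
A_z:\xi\mapsto\xi S_n(z)-B_n(z)\xi.
\]
Then $\langle\Xi,A_z\Xi\rangle=0$, and $\|A_z\Xi\|$ is at most the error
of $E$ if $\|z\|\leq1$.
\end{notation}

\begin{proof}[Proof of the lower bounds]
Let $E$ be a coupling with error $\eps$.

\emph{The degenerate case.} Suppose that $i<j$ and $p_i=p_j>0$, and let
$x:=x^{ij}$, $y:=y^{ij}$ and $z:=e_{ii}-e_{jj}$, so that $[x,y]=2\I z$.
The variables $B_n(x)$, $B_n(y)$ and
$\varsigma:=\operatorname{sgn}B_n(z)$ are central, whence
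\[
\langle A_x\Xi,\varsigma A_y\Xi\rangle
-\langle A_y\Xi,\varsigma A_x\Xi\rangle
=-2\I\langle\varsigma\Xi,\Xi S_n(z)\rangle.
\]
The left-hand side has modulus at most $2\eps^2$. The inner product on
the right is within $\eps$ of
$\langle\Xi,|B_n(z)|\Xi\rangle=(4p_in/\pi)^{1/2}$. Hence
$\eps^2+\eps\geq(4p_in/\pi)^{1/2}$, as required.

\emph{The simple case.} Let $v:=e_{12}$, $z:=e_{11}-p_1I$ and
$\kappa:=(p_2/p_1)^{1/2}>0$, so that $[z,v]=v$ and
$v\rho^{1/2}=\kappa\rho^{1/2}v$. Put $m:=\lfloor n^{1/3}\rfloor$ and
$L:=m^2$. For each of the first $m$ of the $L$-blocks $K$, let
$s_K:=S(1_K,v)$ and $b_K:=B(1_K,v)$. By (\ref{eqn:bimod}),
\[
\|b_K\Xi-\kappa\,\Xi s_K\|\leq2\eps\qquad\text{and}\qquad
\|\kappa\,b_K^*\Xi-\Xi s_K^*\|\leq2\eps.
\]
These operators are truncated by a standard matrix device. On
$M_2(\mathsf H)$, left multiplication by
$\mathbf b:=\left[\begin{smallmatrix}0&b_K\\b_K^*&0\end{smallmatrix}\right]$
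and right multiplication by
$\mathbf s:=\left[\begin{smallmatrix}0&s_K\\s_K^*&0\end{smallmatrix}\right]$
are commuting self-adjoint operators. If
$\boldsymbol\xi:=\operatorname{diag}(\kappa\,\Xi,\Xi)$ and
$F(t):=\max\{-\sqrt L,\min\{t,\sqrt L\}\}$ then the joint spectral
theorem gives
\[
\|F(\mathbf b)\boldsymbol\xi-\boldsymbol\xi F(\mathbf s)\|
\leq\|\mathbf b\boldsymbol\xi-\boldsymbol\xi\mathbf s\|\leq4\eps.
\]
As $F$ is odd, $F(\mathbf b)$ and $F(\mathbf s)$ have the same form as
$\mathbf b$ and $\mathbf s$. Their upper right entries $\wt b_K$ and
$\wt s_K$ have norm at most $\sqrt L$, and
\begin{equation}\label{eqn:trunc}
\|\wt b_K\Xi-\kappa\,\Xi\wt s_K\|\leq4\eps,\qquad
\|\kappa\,\wt b_K^*\Xi-\Xi\wt s_K^*\|\leq4\eps.
\end{equation}
Here $\wt s_K$ is $s_K$ times a function of $s_K^*s_K$, so
$[S_n(z),\wt s_K]=\wt s_K$. Moreover
$\wt s_K\wt s_K^*=\min\{s_Ks_K^*,L\}$, while $\varphi_n(s_Ks_K^*)=p_1L$
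and $\varphi_n\bigl((s_Ks_K^*)^2\bigr)\leq CL^2$. By the Paley--Zygmund
inequality, $\lambda:=\varphi_n(\wt s_K\wt s_K^*)\geq L/C$.

Define the bounded operator $U$ on $\mathsf H$ by
$U\xi:=\sum_K\wt b_K\,\xi\,\wt s_K^*$. Since $B_n(z)$ is central,
$A_zU-UA_z=U$ on the domain of $A_z$, and so
\begin{equation}\label{eqn:phase}
\langle\Xi,U\Xi\rangle
=\langle A_z\Xi,U\Xi\rangle-\langle U^*\Xi,A_z\Xi\rangle.
\end{equation}
By (\ref{eqn:trunc}), the vectors $U\Xi$ and $U^*\Xi$ are within
$Cm\sqrt L\,\eps$ of
\[
\kappa\,\Xi\sum_K\wt s_K\wt s_K^*\qquad\text{and}\qquad
\kappa^{-1}\Xi\sum_K\wt s_K^*\wt s_K
\]
respectively. Each sum has $m$ independent self-adjoint terms bounded by
$L$. Hence these two vectors are within $C\sqrt m\,L$ of multiples of
$\Xi$, and the first multiple is $\kappa m\lambda\,\Xi$. As $A_z\Xi$ is
orthogonal to $\Xi$ and has norm at most $\eps$, the identity
(\ref{eqn:phase}) implies that
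\[
\kappa m\lambda\leq Cm\sqrt L\,\eps
+C\eps\bigl(\sqrt m\,L+m\sqrt L\,\eps\bigr).
\]
Dividing by $mL$ gives $1\leq C(\eps/\sqrt m+\eps^2/m)$, whence
$\eps\geq\sqrt m/C\geq n^{1/6}/C$.
\end{proof}

\begin{rem}
If $\rho$ is simple and only the time $n$ is of interest then the error
can be kept bounded. Apply Proposition~\ref{prp:exch} with $L=n$ to each
pair, measure the type $T$ exactly, and draw the Gaussian variable from
$\gamma_n$ conditioned on $\{\tau=T\}$. The degenerate lower bound, in
contrast, uses the time $n$ alone.
\end{rem}

For the next result, time is rescaled to $[0,1]$, so that $B_k$ becomes
$\sqrt n\,B_{k/n}$ and every $\N_n$ acts on the same Fock space. Let
$D_n$ be the co-isometry of \cite{Bel} with step size $1/n$; recall from
there that $D_n^*D_n\to I$ strongly.

\begin{prop}\label{prp:flow}
If $\rho$ is faithful and the couplings $E_n$ have errors $o(\sqrt n)$
then $\widehat E_n-D_n\to0$ strongly. Consequently
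$\D_{E_n}(\xi_n,\eta)\to0$ whenever $D_n^*\xi_n\to\eta$.
\end{prop}
\begin{proof}
Fix $t_1,\ldots,t_m\in[0,1]$ and basic elements $x_1,\ldots,x_m$. Let
$b_i:=B_{t_i}(x_i)$ and $w_i:=n^{-1/2}S_{\lfloor nt_i\rfloor}(x_i)$. In
Notation~\ref{not:bimod}, $\eta_i:=b_i\Xi-\kappa_i\Xi w_i\to0$ for
suitable constants $\kappa_i$. The vector
$b_1\cdots b_m\Xi-\kappa_1\cdots\kappa_m\Xi w_1\cdots w_m$ is a linear
combination of the vectors
$T_i\eta_i:=b_1\cdots b_{i-1}\eta_iw_{i+1}\cdots w_m$, and
$\|T_i\eta_i\|^2\leq\|\eta_i\|\,\|T_i^*T_i\eta_i\|$. The last factor is
bounded in $n$, because $\|b\,\Xi w\|^2\leq\|b^*b\,\Xi\|\,\|\Xi ww^*\|$
and all the moments involved are bounded. By (\ref{eqn:bimod}) and
Lemma~\ref{lem:rules}(i),
\[
\widehat E_nb_1\cdots b_m\Omega-w_1\cdots w_m\omega^{\otimes n}\to0.
\]
The same holds with $D_n$ in place of $\widehat E_n$. Indeed,
$w_i-D_nb_iD_n^*=O(n^{-1/2})$ on vectors with a bounded number of
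excitations, $D_n$ preserves this number, and $D_n^*D_n\to I$. The
vectors $b_1\cdots b_m\Omega$ are total, so the first claim follows. The
second is then immediate from the definition of $\D_{E_n}$.
\end{proof}

The relation $D_n^*\xi_n\to\eta$ is what the convergence theorems of
\cite{Bel,BelT} provide when a matrix element of the discrete flow, and
the corresponding element of its limit cocycle, are applied to the
vacuum.

\section{The iterated logarithm}\label{sec:lil}

\begin{notation}
Let $\rho$ be faithful. Let $\M$ be the von~Neumann algebra generated by
$\bigcup_n\A_n$ on the infinite toy Fock space, and let $\Phi$ be the
state given by the cyclic vector $\varpi:=\omega^{\otimes\infty}$. Put
$\lambda_n:=(2n\log\log n)^{1/2}$. The \emph{Kubo--Mori variance} of a
centred self-adjoint element $x=(x_{ij})$ is
\[
\sigma(x)^2:=\int_0^1\tr(\rho^tx\rho^{1-t}x)\std t
=\sum_{i,j}\mu_{ij}|x_{ij}|^2,\quad\text{where }
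\mu_{ij}:=\int_0^1p_i^tp_j^{1-t}\std t.
\]
As $\mu_{ij}<(p_i+p_j)/2$ when $p_i\neq p_j$, it is less than
$\varphi(x^2)$ unless $x$ commutes with $\rho$.
\end{notation}

\begin{thm}\label{thm:lil}
For every $\delta>0$ there is a projection $e\in\M$ with
$\Phi(e)>1-\delta$ such that, for all centred self-adjoint $x$,
\[
\limsup_{n\to\infty}\frac{\|S_n(x)e\|}{\sqrt{2n\log\log n}}=\sigma(x).
\]
For every non-zero projection $e\in\M$, this limit superior is at least
$\sigma(x)$.
\end{thm}

\begin{proof}[Proof of the upper bound]
Let $u_{ij}:=e_{ij}-\varphi(e_{ij})I$ and
\[
R_n:=\sum_{i,j}\mu_{ij}^{-1}S_n(u_{ij})^*S_n(u_{ij}).
\]
Since $x=\sum_{i,j}x_{ij}u_{ij}$, the Cauchy--Schwarz inequality gives
$S_n(x)^2\leq\sigma(x)^2R_n$.

Define $R$ in the same way, with $B_1$ in place of $S_n$. It is a sum of
independent variables: a chi-squared variable and, for each pair with
$\theta:=\log(p_i/p_j)>0$, a variable $\theta(2a^*a+1)$ in which $a^*a$
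is geometric with ratio $\e^{-\theta}$. Fix $c>1$. Then $\exp(R/2c)$ is
integrable, so $\Ex R^m\leq C(2c)^mm!$ for all $m$.

Expand $\Phi\bigl((R_n/n)^m\bigr)$ according to the partition of the
$2m$ factors by site. Partitions with a singleton contribute nothing.
The pairings give the terms of Wick's formula for $\Ex R^m$, multiplied
by $1+O(m^2/n)$, and each other partition contributes $O(C^m/n)$. The
two moments therefore differ by at most $(Cm)^{2m+2}/n$. Taking
$m:=\lceil\log\log n\rceil$ and $t:=2c^2m$, Stirling's formula shows
that
\begin{equation}\label{eqn:tail}
t^{-m}\Phi\bigl((R_n/n)^m\bigr)\leq C(\log n)^{-1-\eta},
\qquad\text{where }\eta:=\tfrac12\log c.
\end{equation}

The operator $R_k$ lies in the commutant $\mathcal C_k$ of $\rho_k$ in
$\A_k$. These algebras increase, and $\Phi$ is a trace on the
von~Neumann algebra which they generate. The trace-preserving
conditional expectation $\Ex_k$ from $\mathcal C_n$ onto $\mathcal C_k$
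averages over the later particles, and $R_k\leq\Ex_kR_n$ by the
Kadison--Schwarz inequality. Cuculescu's inequality \cite{Cuc} states
that, if $b\in\mathcal C_n$ is positive and $s>0$, there is a projection
$q\in\mathcal C_n$ with $\Phi(I-q)\leq\Phi(b)/s$ and $q(\Ex_kb)q\leq s$
for all $k\leq n$. Apply it with $b:=R_n1_{R_n>nt}$ and $s:=(c-1)nt$. As
$R_n\leq nt+b$, the estimate (\ref{eqn:tail}) yields a projection $q_n$
such that
\[
\Phi(I-q_n)\leq C(\log n)^{-1-\eta}\quad\text{and}\quad
\|S_k(x)q_n\|^2\leq2c^3nm\,\sigma(x)^2\quad\forall\,k\leq n.
\]
The first bound is summable along $n=\lfloor c^j\rfloor$. Let $e_c$ be
the infimum of the corresponding projections for $j\geq j_0$. Then
$\limsup_k\|S_k(x)e_c\|/\lambda_k\leq c^2\sigma(x)$ for all $x$. A trace
is subadditive on suprema of projections, so $\Phi(I-e_c)$ is as small
as desired if $j_0$ is large. Finally, take the infimum of such
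projections $e_c$ along a sequence $c\downarrow1$, chosen so that
$\sum_c\Phi(I-e_c)<\delta$.
\end{proof}

The next argument applies the second Borel--Cantelli lemma, in effect,
in the commutant of $\M$. The averaging which it uses is akin to the
convex-split lemma of \cite{ADJ}.

\begin{proof}[Proof of the lower bound]
Fix $x\neq0$ and $0<c<\sigma:=\sigma(x)$. Put
\[
F(\theta):=\log\tr\exp(\log\rho+\theta x)\quad\text{and}\quad
\rho(\theta):=\exp\bigl(\log\rho+\theta x-F(\theta)\bigr).
\]
Then $F(0)=F'(0)=0$, $F''(0)=\sigma^2$ and
$\tr(\rho(\theta)x)=F'(\theta)$. Choose an integer $M\geq2$ so large
that $\alpha:=c^2\sigma^{-2}M/(M-1)<1$. Let $n_j:=M^j$, let $I_j$ be the
set of sites in $(n_{j-1},n_j]$ and let $\ell_j$ be their number. With
$\theta_j:=c\lambda_{n_j}/(\sigma^2\ell_j)$, consider on $I_j$ the
density matrices $\psi:=\rho(\theta_j)^{\otimes\ell_j}$ and
$\psi_0:=\rho^{\otimes\ell_j}$, and the positive operator
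$\Delta:\xi\mapsto\psi\xi\psi_0^{-1}$ on Hilbert--Schmidt matrices.
Since
\[
(\log\Delta)\psi^{1/2}
=\psi^{1/2}\bigl(\theta_jS(1_{I_j},x)-\ell_jF(\theta_j)\bigr),
\]
the spectral measure of $\log\Delta$ in the vector $\psi^{1/2}$ has mean
$\ell_j\bigl(\theta_jF'(\theta_j)-F(\theta_j)\bigr)=(\alpha+o(1))\log j$
and variance $O(\log j)$. Thus $\Delta/j\to0$ in probability, and
\[
\|\psi^{1/2}-(I+\Delta/j)^{-1}\psi^{1/2}\|\to0\qquad(j\to\infty).
\]
Now $\psi^{1/2}=\Delta^{1/2}\psi_0^{1/2}$ and
$2\sqrt s/(1+s)=\int_\R s^{\I t}\operatorname{sech}(\pi t)\std t$, so
$(I+\Delta/j)^{-1}\psi^{1/2}=y_j\psi_0^{1/2}$, where
\[
y_j:=\frac{\sqrt j}2\int_\R j^{-\I t}\psi^{\I t}\psi_0^{-\I t}
\operatorname{sech}(\pi t)\std t\qquad\text{and}\qquad\|y_j\|^2\leq j.
\]
Let $Y_j\in\M'$ be right multiplication by $y_j^*$ at the sites in
$I_j$, and let $\xi_j$ be the product vector which equals $\psi^{1/2}$
on $I_j$ and $\omega$ elsewhere. Taking adjoints in the convergence
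above shows that $\|Y_j\varpi-\xi_j\|\to0$.

The operators $h_j:=Y_j^*Y_j$ act at disjoint sets of sites and satisfy
$0\leq h_j\leq j$. In the vector $\varpi$ they are therefore
independent, with means tending to $1$ and variances $O(j)$. Hence
\begin{equation}\label{eqn:lln}
\frac1{\log J}\sum_{j=2}^J\frac1j\,h_j\varpi\to\varpi
\qquad(J\to\infty).
\end{equation}

Let $e\in\M$ be a non-zero projection and let $\delta>0$. As $\varpi$ is
cyclic, there is $w\in\bigcup_n\A_n$ with $\|w\varpi\|=1$ and
$\|(I-e)w\varpi\|<\delta$. Since $Y_j\in\M'$,
\[
\|(I-e)wY_j\varpi\|^2=\langle w^*(I-e)w\varpi,h_j\varpi\rangle.
\]
By (\ref{eqn:lln}), the logarithmic averages of these numbers converge
to a limit less than $\delta^2$. So $\zeta_j:=w\xi_j$ satisfies
$\|(I-e)\zeta_j\|<\delta$ for infinitely many $j$. When $j$ is large,
$\zeta_j$ is a unit vector and
\[
S_{n_j}(x)\zeta_j=\ell_jF'(\theta_j)\zeta_j+O(\sqrt{n_j})
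=c\lambda_{n_j}\zeta_j+o(\lambda_{n_j}).
\]
For infinitely many $j$, therefore,
\[
\|S_{n_j}(x)e\|\geq\|eS_{n_j}(x)\zeta_j\|
\geq\bigl(c(1-\delta)-o(1)\bigr)\lambda_{n_j}.
\]
Letting $\delta\downarrow0$ and $c\uparrow\sigma$ gives the result.
\end{proof}

\appendix

\section{A rounding map}\label{apx}

Lemma~\ref{lem:round} is proved by rounding a Cornish--Fisher
transformation. It may be assumed that $L$ is large, since for bounded
$L$ any map which satisfies (i) will do.

Give $\V$ the inner product $\sum_iy_iy_i'/p_i$, for which $\gamma_1$ is
the standard Gaussian law, and let $g$ be its density. Let $Q$ be a
fundamental parallelepiped for $\Z^r\cap\V$, centred at the origin; its
volume is $(p_1\cdots p_r)^{-1/2}$. For $t\in\Z^r$ with $\sum_it_i=L$,
let $\pi(t)$ be the multinomial probability of $t$, and put
\[
y_t:=(t-Lp)/\sqrt L\qquad\text{and}\qquad
w(t):=\operatorname{vol}(Q)L^{-(r-1)/2}g(y_t).
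\]
By Stirling's formula, uniformly for $|y_t|\leq\log L$,
\begin{equation}\label{eqn:stirling}
\pi(t)=w(t)\Bigl(1+L^{-1/2}h(y_t)+O\bigl((1+|y_t|)^6/L\bigr)\Bigr),
\end{equation}
where $h(y):=\sum_i\bigl(y_i^3/(6p_i^2)-y_i/(2p_i)\bigr)$. The odd
polynomial $h$ is a sum $h_1+h_3$ of Hermite polynomials of degrees one
and three. Hence the quadratic map $q:=\nabla(h_1+h_3/3)$ satisfies
$\langle y,q(y)\rangle-\operatorname{div}q(y)=h(y)$.

Let $\Psi(y):=y+L^{-1/2}q(y)$, and let $\tau_0(G)$ be the lattice point
$t$ such that
\[
Z:=Lp+\sqrt L\,\Psi(G/\sqrt L)\in t+Q.
\]
The map $\Psi$ is a diffeomorphism on the ball of radius $2\log L$. By
the change-of-variables formula, the image of the restriction of
$\gamma_1$ to this ball has density
\[
g(y)\Bigl(1+L^{-1/2}h(y)+O\bigl((1+|y|)^6/L\bigr)\Bigr)
\qquad(|y|\leq\tfrac32\log L).
\]
Integrate this over the cell $y_t+L^{-1/2}Q$. The linear terms in the
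Taylor expansion about $y_t$ cancel, by the symmetry of $Q$, and the
result has the form of the right-hand side of (\ref{eqn:stirling}).
Beyond the radius $\frac12\log L$, the Gaussian and multinomial tails
are smaller than any power of $L$, even with polynomial weights. If
$\pi_0$ is the law of $\tau_0(G)$, it follows that
\begin{equation}\label{eqn:tv}
\sum_t(1+|y_t|^2)\,|\pi_0(t)-\pi(t)|\leq C/L.
\end{equation}

As $\gamma_L$ has no atoms, a subset of measure $(\pi_0(t)-\pi(t))_+$
can be removed from each fibre $\{\tau_0=t\}$, and the union $\mathcal E$
of these subsets can be shared out among the fibres which are too small.
This gives a map $\tau$ which satisfies (i) and equals $\tau_0$ off
$\mathcal E$. By (\ref{eqn:tv}), $\gamma_L(\mathcal E)\leq C/L$ and
\[
\Ex|\tau(G)-\tau_0(G)|^2\leq2L\sum_t|y_t|^2|\pi_0(t)-\pi(t)|\leq C.
\]
Since $|\tau_0(G)-Lp-G|\leq C+|q(G/\sqrt L)|$, this proves (ii).

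Finally, replacing $G$ by $G+u$ changes $Z$ by
$u+O\bigl((1+|G|/\sqrt L)L^{-1/2}\bigr)$. Apart from the negligible
tail, then, $\tau_0(G+u)=\tau_0(G)+u$ unless $Z$ is within
$C(1+|y_t|)L^{-1/2}$ of the boundary of its cell $t+Q$. The density of
$Z$ on this cell is at most $Cw(t)$, so this exception has probability
at most $CL^{-1/2}\sum_t(1+|y_t|)w(t)\leq CL^{-1/2}$. Also
\[
\Pr(G\in\mathcal E)+\Pr(G+u\in\mathcal E)
\leq2\gamma_L(\mathcal E)+CL^{-1/2},
\]
and (iii) follows.

\end{document}
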